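\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Rate-Distortion Function of the Gaussian Source\\ with Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lossy compression of a real Gaussian source under mean
squared error when the side information at the decoder is quantum.
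For each source symbol, the decoder holds a bosonic system in an
arbitrary Gaussian state whose mean is proportional to that symbol.
It may measure these systems jointly after receiving the message.
The known description of the rate-distortion function with quantum
side information, due to Luo and Devetak, is a limit over all block
lengths. We find the rate-distortion function of the Gaussian model
in closed form. We also find the entire rate region of the
corresponding CEO problem, and the rate needed when the side
information may be absent. The proofs rest on a lower and an upper
bound on the Holevo information, both of which are exact for
Gaussian states.
\end{abstract}

\newpage

\section{Introduction}

We consider the Wyner-Ziv problem~\cite{WynerZiv} with quantum side
information. An encoder describes a classical source at a limited
rate. The decoder holds quantum systems correlated with the source,
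and reconstructs the source by a measurement which may depend on the
description. Thus, the quantum systems have two uses. They reduce
the rate needed to convey the description, and they improve the
estimate formed from it.

The lossless problem is solved in~\cite{DevetakWinter}. For the
lossy problem,~\cite{LuoDevetak} expresses the rate-distortion
function as a limit of optimization problems over growing blocks.
The classical reduction to a single letter does not apply, because
it places the side information of the other letters in the auxiliary
random variable, which has to be classical. A single-letter result
for a related problem is given in~\cite{DHWW}, under the requirement
that the side information is left nearly undisturbed. We are not
aware of an earlier solution for a Gaussian source with quantum side
information.

In this work, we solve the problem for a real Gaussian source of
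variance $\sigma^2$ and Gaussian side information with any number of
modes and any covariance matrix. We show that
\begin{align}
R(D)=\frac12\int_0^1\log\frac{D^{-1}+\Delta(s)}{D_0^{-1}+\Delta(s)}\,ds,
\qquad 0<D\leq D_0 \label{intro_formula}
\end{align}
where $D_0$ is the distortion at zero rate, and $\Delta(s)$ is an
explicit function which is positive for $s>0$. This rate is strictly
smaller than the rate $\frac12\log(D_0/D)$ of homodyne detection
followed by classical Wyner-Ziv decoding whenever $D<D_0$. It is
also strictly larger than the Shannon lower bound.

The converse therefore needs a sharper relation between information
and estimation error than the maximum entropy bound. We obtain one
by splitting the conditional de Bruijn identity
of~\cite{DePalmaHuber} into a one-parameter family of Hilbert space
problems. The splitting is the standard integral representation of
the Kubo-Mori metric~\cite{Petz,LesniewskiRuskai}. In each Hilbert
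space, we can repeat the classical arguments
of~\cite{Stam,Efroimovich}. The main step is to show that, in the
$s$th space, Gaussian side information supplies an extra observation
with signal-to-noise ratio $\Delta(s)$, whose error is orthogonal to
the error of every physical estimator.

Our results extend the following classical findings, which
correspond to $\Delta=0$: i) The Gaussian Wyner-Ziv function, found
in~\cite{Wyner}. ii) The rate region of the quadratic Gaussian CEO
problem, found in~\cite{Oohama,PTR}. iii) The Gaussian
rate-distortion function when the side information may be absent,
found in~\cite{HeegardBerger}.

\section{Discrete Memoryless Sources with Quantum Side Information}
\label{sec:discrete}

A source with quantum side information consists of a random variable
$X$ and a quantum system $B$ whose state is $\rho_x$ when $X=x$. The
source symbols $X^n$ are i.i.d., and given $X^n=x^n$, the state of
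$B^n$ is $\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$. We write $H$
for both the Shannon and the von Neumann entropy. In particular,
\begin{align}
I(X;B)=\E\, D(\rho_X\|\E\rho_X)
\end{align}
is the Holevo information. Logarithms are natural and Hilbert spaces
are separable. We use the standard properties of these quantities,
i.e., the chain rule, data processing, strong subadditivity, and
lower semicontinuity of relative entropy~\cite{Holevo}.

A code of length $n$ consists of an encoder, which maps $X^n$ to a
message $M$ in a finite set $\mathcal{M}$, and a decoder. For each
value of $M$, the decoder specifies a measurement on $B^n$, whose
outcome is the reconstruction $\hat X^n$. A pair $(R,D)$ is
achievable if, for every $\epsilon>0$, some code has
$\frac1n\log|\mathcal{M}|\leq R+\epsilon$ and expected distortion
per letter at most $D+\epsilon$. The smallest such $R$ is denoted by
$R(D)$. The following description of it is known.

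\begin{Theo}[\cite{LuoDevetak}]
\label{thm:LD}
For finite alphabets and finite-dimensional $B$, we have
\begin{align}
R(D)=\lim_{n\to\infty}\frac1n\min\left[I(X^n;U)-I(U;B^n)\right]
\end{align}
where the minimum is over classical $U$ generated from $X^n$ for
which some measurement on $(U,B^n)$ attains distortion $D$ per
letter.
\end{Theo}

Our proofs do not use Theorem~\ref{thm:LD}. They use the following
lossless result.

\begin{Theo}[\cite{DevetakWinter}]
\label{thm:DW}
Let $M$ have a finite alphabet, let $C$ be finite-dimensional
quantum side information, and let $R>H(M|C)$. Then $\ell$
independent copies of $M$ can be encoded at rate $R$, and recovered
from the encoding by a measurement on $C^\ell$, with an error
probability which vanishes as $\ell\to\infty$.
\end{Theo}

Since our systems are infinite-dimensional, we need an
approximation. Let $P_N$ be nonzero finite-rank projections which
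increase strongly to the identity, and define the channels
\begin{align}
\cN_N(\omega)=\left(1-\tfrac1N\right)P_N\omega P_N
+\left[1-\left(1-\tfrac1N\right)\tr(P_N\omega)\right]\frac{P_N}{\tr P_N}
\label{truncation}
\end{align}
For every state $\omega$, we have
$\cN_N(\omega)\succeq P_N/(N\tr P_N)$, and $\cN_N(\omega)\to\omega$
in trace norm. Let $C_N$ be the output of $\cN_N$ on $C$. Data
processing, lower semicontinuity and Fatou's lemma give
\begin{align}
I(X;C_N)\leq I(X;C),\qquad \lim_{N\to\infty}I(X;C_N)=I(X;C)
\label{truncation_limit}
\end{align}
for any classical $X$. In particular, Theorem~\ref{thm:DW} remains
valid for infinite-dimensional $C$.

\section{Gaussian Sources with Quantum Side Information}
\label{sec:gaussian}

From now on, $X$ is Gaussian with mean zero and variance $\sigma^2$,
and the distortion is the squared error. The system $B$ consists of
$m$ bosonic modes. Their quadratures
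$\bQ=(Q_1,\ldots,Q_{2m})^\top$ satisfy $[Q_a,Q_b]=i\Omega_{ab}$,
where $\bOm$ is the standard symplectic matrix. The state $\rho_x$
is Gaussian with mean $x\bd$ and covariance matrix $\bV$, i.e.,
\begin{align}
\tr\left(\rho_x e^{i\bz^\top\bQ}\right)
=\exp\left(ix\,\bd^\top\bz-\tfrac12\bz^\top\bV\bz\right),
\qquad \bz\in\mathbb{R}^{2m} \label{char_function}
\end{align}
Here $\bd$ is a nonzero real vector, and $\bV$ is any real symmetric
matrix with $\bV+\frac i2\bOm\succeq\mathbf{0}$. This condition
implies $\bV\succ\mathbf{0}$. For $0\leq s<1$, we define
\begin{align}
\bV_s=\bV+\frac{is}{2}\bOm,\qquad
j(s)=\bd^\top\bV_s^{-1}\bd,\qquad
\Delta(s)=j(s)-j_0
\end{align}
where $j_0=j(0)$. Since $\bV_s\succeq(1-s)\bV$, we have
$j(s)\leq j_0/(1-s)$. Lemma~\ref{lem:score} below shows that
$\Delta(s)>0$ for $s>0$. Hence
\begin{align}
G(a)=\frac12\int_0^1\log\left[\sigma^2\big(a+j(s)\big)\right]ds,
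\qquad a>-j_0 \label{def_G}
\end{align}
is finite, strictly increasing and concave. Moreover,
$G(D^{-1}-j_0)$ is decreasing and convex in $D>0$, because
$\log(D^{-1}+c)$ has these properties for every $c\geq0$.

By homodyne detection, we mean the measurement of the quadrature
$\bd^\top\bV^{-1}\bQ/j_0$. Its outcome is
\begin{align}
T=X+N_0 \label{homodyne}
\end{align}
where $N_0$ is Gaussian with variance $1/j_0$ and is independent of
$X$. The linear estimate of $X$ from $T$ has mean squared error
\begin{align}
D_0=\left(\sigma^{-2}+j_0\right)^{-1}
\end{align}
Our first result is the following.

\begin{Theo}
\label{thm:WZ}
The rate-distortion function of the Gaussian source with quantum
side information is zero for $D\geq D_0$, and for $0<D\leq D_0$, it
is
\begin{align}
R(D)=G\left(D^{-1}-j_0\right)-G\left(\sigma^{-2}\right)
=\frac12\int_0^1\log\frac{D^{-1}+\Delta(s)}{D_0^{-1}+\Delta(s)}\,ds
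\label{WZ_formula}
\end{align}
\end{Theo}

We next consider the CEO problem, in which there are $L$ encoders
indexed by $\cL=\{1,\ldots,L\}$. The $k$th encoder observes only
$Y_k^n$, where
\begin{align}
Y_{k,i}=X_i+N_{k,i}
\end{align}
and sends a message $M_k$ at rate $R_k$. The noises $N_{k,i}$ are
zero-mean Gaussian with variances $\sigma_k^2>0$, and are
independent of each other and of $(X^n,B^n)$. The decoder measures
$B^n$ knowing all of the messages. For $\br\in[0,\infty)^L$ and
$\cS\subseteq\cL$, we define
\begin{align}
f_k=\frac{1-e^{-2r_k}}{\sigma_k^2},\qquad
a_{\cS}(\br)=\frac{1}{\sigma^2}+\sum_{k\in\cS}f_k \label{def_a}
\end{align}

\begin{Theo}
\label{thm:CEO}
Let $0<D\leq D_0$. In the Gaussian CEO problem with quantum side
information, the rates $(R_1,\ldots,R_L)$ are achievable at
distortion $D$ if and only if there is an $\br\in[0,\infty)^L$ such
that
\begin{align}
\sum_{k\in\cS}R_k&\geq\sum_{k\in\cS}r_k+G\left(D^{-1}-j_0\right)
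-G\big(a_{\cS^c}(\br)\big),\qquad \cS\subseteq\cL \label{CEO_rates}\\
a_{\cL}(\br)&=D^{-1}-j_0 \label{CEO_distortion}
\end{align}
\end{Theo}

Finally, we consider one encoder which observes $X^n$ and serves two
decoders with a single message. The first decoder has no side
information and needs distortion $D_1$. The second holds $B^n$ and
needs distortion $D_2$.

\begin{Theo}
\label{thm:HB}
For $0<D_1\leq\sigma^2$ and $D_2>0$, the smallest achievable rate
when the side information may be absent is
\begin{align}
R(D_1,D_2)=\frac12\log\frac{\sigma^2}{D_1}
+\left[G\left(D_2^{-1}-j_0\right)-G\left(D_1^{-1}\right)\right]^+
\end{align}
\end{Theo}

We develop the information inequalities in Section~\ref{sec:bounds}.
We then prove Theorem~\ref{thm:CEO}, whose coding scheme also yields
the direct parts of Theorems~\ref{thm:WZ} and~\ref{thm:HB}.

\subsection{Rate-Distortion Function for Coherent States}

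For coherent states, we have $\bV=\frac12\mathbf{I}$, and hence
$j(s)=j_0/(1-s^2)$. Evaluating (\ref{def_G}) gives the following
form of Theorem~\ref{thm:WZ}.

\begin{Cor}
Let $g(t)=(t+1)\log(t+1)-t\log t$. For coherent-state side
information and $0<D\leq D_0$, we have
\begin{align}
R(D)=\frac12\log\frac{\sigma^2}{\kappa}
+g\left(\frac{\sqrt{1+j_0\kappa}-1}{2}\right)
-g\left(\frac{\sqrt{1+j_0\sigma^2}-1}{2}\right)
\end{align}
where $\kappa=(D^{-1}-j_0)^{-1}$.
\end{Cor}

We can compare this with the rate $\frac12\log(D_0/D)$, which is
optimal if $B$ is first replaced by $T$~\cite{Wyner}. As
$j_0\sigma^2\to\infty$, we have $D_0\Delta(s)\to s^2/(1-s^2)$. In
this limit, (\ref{WZ_formula}) shows that keeping the side
information in quantum form saves one third of the rate at low
rates, and $1-\log2$ nats, or about $0.44$ bits, at high rates.

\section{Two Bounds on the Holevo Information}
\label{sec:bounds}

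Let $C$ be any quantum system whose state is $\omega_x$ when $X=x$.
For random operators $A_1,A_2$ on $C$ and $0\leq s<1$, we define
\begin{align}
\langle A_1,A_2\rangle_s=\E\left[\frac{1+s}{2}\tr\big(\omega_XA_1^\dagger A_2\big)
+\frac{1-s}{2}\tr\big(\omega_XA_2A_1^\dagger\big)\right]
\label{inner_product}
\end{align}
and $\|A\|_s^2=\langle A,A\rangle_s$. Scalar random variables are
identified with multiples of the identity. We also allow linear
combinations of quadratures, for which (\ref{inner_product}) is read
in terms of the Hilbert-Schmidt operators $A\omega_X^{1/2}$ and
$A^\dagger\omega_X^{1/2}$. We note that
\begin{align}
\operatorname{Re}\langle A_1,A_2\rangle_s=\langle A_1,A_2\rangle_0
\qquad\text{if $A_1$ and $A_2$ are self-adjoint} \label{real_part}
\end{align}

Each of these inner products has its own estimation error and Fisher
information,
\begin{align}
\mmse_s(X|C)&=\inf_{A}\|A-X\|_s^2 \label{def_mmse}\\
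J_s(X|C)&=\sup\left\{\left|\E\tr\big(\omega_XA'(X)\big)\right|^2:
\|A(X)\|_s\leq1\right\} \label{def_J}
\end{align}
In (\ref{def_mmse}), $A$ is a fixed bounded operator, which need not
be self-adjoint. In (\ref{def_J}), $A(x)$ is a finite sum of bounded
operators multiplied by bounded $C^1$ functions of $x$ with bounded
derivatives, and $A'$ is its derivative. For $s=0$, (\ref{def_mmse})
is the error studied in~\cite{Personick}.

\begin{Lem}
\label{lem:sandwich}
For every quantum system $C$, we have
\begin{align}
\frac12\int_0^1\log\frac{\sigma^2}{\mmse_s(X|C)}\,ds\;\leq\;I(X;C)\;\leq\;
\frac12\int_0^1\log\left[\sigma^2J_s(X|C)\right]ds \label{sandwich}
\end{align}
\end{Lem}
We prove this lemma in Appendix~\ref{app:sandwich}.

To apply it to Gaussian side information, we define
\begin{align}
\bxi=\bQ-X\bd,\qquad \Lambda_s=\left(\bV_s^{-1}\bd\right)^\top\bxi
\end{align}
The next lemma says that $\Lambda_s$ is the logarithmic derivative
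of $\rho_x$ for the $s$th inner product. Such derivatives, which
interpolate between the symmetric one and the right logarithmic
derivative of~\cite{YuenLax}, are studied in~\cite{Yamagata}.

\begin{Lem}
\label{lem:score}
The following statements hold for $0\leq s<1$.
\begin{itemize}
\item The map $x\mapsto\rho_x$ has a bounded continuous derivative
$\dot\rho_x$ in trace norm, and
\begin{align}
\dot\rho_X=\frac{1+s}{2}\rho_X\Lambda_s^\dagger
+\frac{1-s}{2}\Lambda_s^\dagger\rho_X \label{log_derivative}
\end{align}
\item $\|\Lambda_s\|_s^2=j(s)$ and
$\|\Lambda_s-\Lambda_0\|_s^2=\Delta(s)$.
\item $\Delta(s)>0$ if $s>0$.
\end{itemize}
\end{Lem}
We prove this lemma in Appendix~\ref{app:score}.

\subsection{The Lower Bound}

\begin{Lem}
\label{lem:lower}
Let $B'$ be any quantum system such that the state of $BB'$ given
$X=x$ is $\rho_x\otimes\tau_x$. If a measurement on $BB'$ yields an
estimate $\hat X$ with $\E(X-\hat X)^2\leq D$, where $D>0$, then
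\begin{align}
I(X;BB')\geq G\left(D^{-1}-j_0\right)
\end{align}
\end{Lem}

To prove this lemma, we fix $\delta>D$. By clipping $\hat X$ at a
high level, we may assume that it is bounded and has error at most
$\delta$. Let $\Pi$ be its operator-valued measure, and let
$O=\int\hat x\,\Pi(d\hat x)$. Then $O$ is bounded and self-adjoint,
and $O^2\preceq\int\hat x^2\,\Pi(d\hat x)$. Therefore,
\begin{align}
\|O-X\|_s^2\leq\delta \label{O_error}
\end{align}
for every $s$. Next, we have
\begin{align}
\langle\Lambda_s,O\rangle_s
&=\E\tr\big[(\dot\rho_X\otimes\tau_X)O\big] \label{orth_1}\\
&=\langle\Lambda_0,O\rangle_0 \label{orth_2}\\
&=\operatorname{Re}\langle\Lambda_0,O\rangle_s \label{orth_3}
\end{align}
where (\ref{orth_1}) and (\ref{orth_2}) use (\ref{log_derivative})
at $s$ and at $0$, respectively, and (\ref{orth_3}) uses
(\ref{real_part}). Since $\tr(\rho_X\bxi)=\mathbf{0}$, both
$\Lambda_s$ and $\Lambda_0$ are orthogonal to $X$. Hence,
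\begin{align}
\operatorname{Re}\langle\Lambda_s-\Lambda_0,\,O-X\rangle_s=0
\label{orthogonality}
\end{align}

Now let $\mathbf{k}=(\bV_s^{-1}-\bV^{-1})\bd$, so that
\begin{align}
\mathbf{k}^\top\bQ=\Delta(s)X+(\Lambda_s-\Lambda_0)
\end{align}
This operator is the extra observation mentioned in the
introduction. We combine it with $O$ by setting
\begin{align}
A=\frac{O+\delta\,\mathbf{k}^\top\bQ}{1+\delta\Delta(s)}
\end{align}
which does not depend on $X$. Its error is
\begin{align}
\|A-X\|_s^2
&=\frac{\|(O-X)+\delta(\Lambda_s-\Lambda_0)\|_s^2}{(1+\delta\Delta(s))^2}\\
&\leq\frac{\delta+\delta^2\Delta(s)}{(1+\delta\Delta(s))^2}
\label{combine}\\
&=\frac{1}{\delta^{-1}+\Delta(s)}
\end{align}
where (\ref{combine}) follows from (\ref{O_error}),
(\ref{orthogonality}) and the second part of Lemma~\ref{lem:score}.
Each $Q_a$ has a finite second moment in the average state, so its
spectral truncations converge to it in $\|\cdot\|_s$. Thus, $A$ is a
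limit of fixed bounded operators. Letting $\delta\downarrow D$, we
get
\begin{align}
\mmse_s(X|BB')\leq\frac{1}{D^{-1}+\Delta(s)}
\end{align}
and Lemma~\ref{lem:lower} follows from the left inequality in
(\ref{sandwich}).

\subsection{The Upper Bound}

Let $W$ be a classical random vector. We call a square-integrable
real function $\zeta$ of $(X,W)$ a score of $X$ given $W$ if
\begin{align}
\E\,\partial_x\psi(X,W)=-\E\left[\zeta\,\psi(X,W)\right]
\label{def_score}
\end{align}
for every bounded measurable $\psi$ which is $C^1$ in $x$ with a
bounded derivative.

\begin{Lem}
\label{lem:upper}
Let the state of $B$ given $(X,W)$ be $\rho_X$, and let $\zeta$ be a
score of $X$ given $W$. Then
\begin{align}
I(X;BW)\leq G\left(\E\zeta^2\right)
\end{align}
\end{Lem}
We prove this lemma in Appendix~\ref{app:upper}.

When $B'$ and $W$ are trivial, we can take $D=D_0$ in
Lemma~\ref{lem:lower} and $\zeta=-X/\sigma^2$ in
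Lemma~\ref{lem:upper}. The two bounds then coincide, and give
\begin{align}
I(X;B)=G\left(\sigma^{-2}\right)
=\frac12\int_0^1\log\left(1+\sigma^2j(s)\right)ds \label{holevo}
\end{align}

\subsection{Bounds for Blocks}

Let $M$ be a finite-valued random variable such that the state of
$B^n$ given $(X^n,M)$ is $\bigotimes_i\rho_{X_i}$. Suppose that a
measurement on $(M,B^n)$ estimates $X^n$ with distortion at most $D$
per letter, and let $\delta_i$ be the error for the $i$th letter.
Given $X_i$, the system $B_i$ is in a product state with
$B'=(M,(B_l)_{l\neq i})$. Hence,
\begin{align}
I(X^n;MB^n)&\geq\sum_{i=1}^nI(X_i;MB^n) \label{block_1}\\
&\geq\sum_{i=1}^nG\left(\delta_i^{-1}-j_0\right) \label{block_2}\\
&\geq nG\left(D^{-1}-j_0\right) \label{block_lower}
\end{align}
where (\ref{block_1}) holds because the $X_i$ are independent,
(\ref{block_2}) is Lemma~\ref{lem:lower}, and (\ref{block_lower})
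follows from convexity and monotonicity. We note that $\delta_i>0$,
since otherwise Lemma~\ref{lem:lower} would make the left side
infinite.

The opposite bound concerns the messages of the CEO problem. It
extends the basic lemma of~\cite{Oohama,PTR} to quantum side
information. We derive it through Fisher information, as is done
in~\cite{EkremUlukusCEO} for the classical vector problem.

\begin{Lem}
\label{lem:block_upper}
Let $M_k$ be a finite-valued function of $Y_k^n$, and let
$r_k=\frac1nH(M_k|X^n)$. Then, for every $\cS\subseteq\cL$,
\begin{align}
I(X^n;M_{\cS}B^n)\leq nG\big(a_{\cS}(\br)\big)
\end{align}
\end{Lem}
We prove this lemma in Appendix~\ref{app:block_upper}.

\section{Proof of Theorem~\ref{thm:CEO}}
\label{sec:CEO}

Given $X^n$, the messages are independent of each other and of
$B^n$. Thus, for any encoders and any $\cS\subseteq\cL$, the chain
rule gives
\begin{align}
H(M_{\cS}|M_{\cS^c}B^n)=\sum_{k\in\cS}H(M_k|X^n)
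+I(X^n;M_{\cL}B^n)-I(X^n;M_{\cS^c}B^n) \label{basic_identity}
\end{align}
We use this identity in both directions of the proof.

\subsection{Converse}

Let $(R_1,\ldots,R_L)$ be achievable at distortion $D$. For
$\epsilon>0$, we take a code with rates at most $R_k+\epsilon$ and
distortion at most $D+\epsilon$, and set $r_k=\frac1nH(M_k|X^n)$.
For every $\cS$, including the empty set, we have
\begin{align}
\sum_{k\in\cS}(R_k+\epsilon)&\geq\frac1nH(M_{\cS}|M_{\cS^c}B^n)\\
&\geq\sum_{k\in\cS}r_k+G\left((D+\epsilon)^{-1}-j_0\right)
-G\big(a_{\cS^c}(\br)\big) \label{CEO_converse}
\end{align}
where (\ref{CEO_converse}) is obtained by using (\ref{block_lower})
and Lemma~\ref{lem:block_upper} in (\ref{basic_identity}). Since
$0\leq r_k\leq R_k+\epsilon$, we can let $\epsilon\to0$ along a
sequence for which $\br$ converges. The limit satisfies
(\ref{CEO_rates}). The following lemma, whose classical counterpart
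appears in~\cite{Oohama,PTR}, then finishes the converse.

\begin{Lem}
\label{lem:reduction}
Let $0<D\leq D_0$ and $R_1,\ldots,R_L\geq0$. If some
$\br\in[0,\infty)^L$ satisfies (\ref{CEO_rates}), then some
$\br\in[0,\infty)^L$ satisfies both (\ref{CEO_rates}) and
(\ref{CEO_distortion}).
\end{Lem}
We prove this lemma in Appendix~\ref{app:reduction}.

\subsection{Achievability}
\label{sec:achievability}

We fix $\br$ and rates which satisfy
(\ref{CEO_rates})-(\ref{CEO_distortion}). Each encoder quantizes its
observation and bins the result. The decoder recovers the quantizer
indices by collective measurements, and performs homodyne detection
only afterwards. The quantizers are provided by the following
classical lemma, in which $T^n$ is distributed as in
(\ref{homodyne}).

\begin{Lem}
\label{lem:quantizers}
For every $\br\in[0,\infty)^L$, there are functions $M_k$ of $Y_k^n$
with the following properties as $n\to\infty$.
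\begin{itemize}
\item $M_k$ takes at most $\lceil e^{nI_k}\rceil$ values, where
$I_k=r_k+\frac12\log(1+\sigma^2f_k)$.
\item For every $\cS$, $X^n$ can be estimated from $M_{\cS}$ with
distortion $1/a_{\cS}(\br)+o(1)$, and from $(M_{\cS},T^n)$ with
distortion $1/(a_{\cS}(\br)+j_0)+o(1)$.
\item $\frac1nH(M_k|X^n)\leq r_k+o(1)$.
\end{itemize}
\end{Lem}
We prove this lemma in Appendix~\ref{app:quantizers}.

For these quantizers, Lemma~\ref{lem:block_upper} and
(\ref{block_lower}) give, respectively,
\begin{align}
\frac1nI(X^n;M_{\cL}B^n)&\leq G\big(a_{\cL}(\br)\big)+o(1)\\
\frac1nI(X^n;M_{\cS^c}B^n)&\geq G\big(a_{\cS^c}(\br)\big)-o(1)
\end{align}
We insert these bounds in (\ref{basic_identity}) and use
(\ref{CEO_rates})-(\ref{CEO_distortion}). For any $\epsilon>0$, we
can then fix $n$ such that
\begin{align}
H(M_{\cS}|M_{\cS^c}B^n)\leq n\sum_{k\in\cS}(R_k+\epsilon),
\qquad\cS\subseteq\cL \label{SW_region}
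\end{align}
and such that some function of $(M_{\cL},T^n)$ has distortion less
than $D+\epsilon$. By clipping, we may assume that the coordinates
of this function are bounded by a constant $c$.

The left side of (\ref{SW_region}) is a supermodular function of
$\cS$ by strong subadditivity, and it vanishes on the empty set. By
the greedy description of the vertices of such
regions~\cite{Edmonds}, the vector with entries $n(R_k+\epsilon)$
dominates a convex combination of the vectors with entries
\begin{align}
H(M_k|M_1,\ldots,M_{k-1},B^n),\qquad k=1,\ldots,L \label{corner}
\end{align}
taken over all orderings of the encoders. By time sharing, it
suffices to approach the rates in (\ref{corner}).

To this end, we take $\ell$ independent blocks of length $n$, and
apply Theorem~\ref{thm:DW} to $M_k$ with side information
$(M_1,\ldots,M_{k-1},B^n)$. For given bin indices and given values
of the earlier messages, this yields a measurement on $B^{n\ell}$.
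The decoder performs these $L$ measurements in order, using the
square roots of their elements as Kraus operators. It then performs
homodyne detection and applies the bounded estimator to each block.

It remains to show that decoding hardly changes the homodyne
outcomes. We condition on all classical sources. Let $\rho$ be the
resulting state of $B^{n\ell}$, let $\Pi_k$ be the element of the
$k$th measurement which corresponds to the correct messages, and let
$e_k=1-\tr(\rho\Pi_k)$. Theorem~\ref{thm:DW} gives $\E e_k\to0$ as
$\ell\to\infty$. The gentle measurement lemma~\cite{Winter} states
that $\|\rho-\Pi_k^{1/2}\rho\Pi_k^{1/2}\|_1\leq\sqrt{8e_k}$.
Conjugation by $\Pi_k^{1/2}$ does not increase the trace norm, so
\begin{align}
\left\|\rho-\Pi_L^{1/2}\cdots\Pi_1^{1/2}\rho\,\Pi_1^{1/2}\cdots\Pi_L^{1/2}\right\|_1
\leq\gamma,\qquad\gamma=\sum_{k=1}^L\sqrt{8e_k}
\end{align}
Hence, the conditional law of the decoded messages and homodyne
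outcomes is within $2\gamma$, in $L^1$, of the law of the true
messages and $T^{n\ell}$. The expected error of each letter
therefore changes by at most $2\E[\gamma(|X_i|+c)^2]$. By the
Cauchy-Schwarz inequality, this vanishes uniformly in $i$ as
$\ell\to\infty$. Since $\epsilon$ is arbitrary,
Theorem~\ref{thm:CEO} is proved.

We note that the two directions use the same two bounds with their
roles exchanged. In the converse, the lower bound is applied to all
messages and the upper bound to a subset of them. In the
achievability proof, the upper bound is applied to all messages and
the lower bound to a subset.

\section{Proofs of Theorems~\ref{thm:WZ} and~\ref{thm:HB}}

\subsection{Converse}

For a code with message $M$ and distortion at most $D$, we have
\begin{align}
\log|\mathcal{M}|&\geq I(X^n;M|B^n)\\
&=I(X^n;MB^n)-nI(X;B)\\
&\geq nG\left(D^{-1}-j_0\right)-nG\left(\sigma^{-2}\right)
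\label{WZ_converse}
\end{align}
where (\ref{WZ_converse}) uses (\ref{block_lower}) and
(\ref{holevo}). Since $G$ is continuous, this proves the converse
for Theorem~\ref{thm:WZ}.

For Theorem~\ref{thm:HB}, the first decoder alone requires the rate
$\frac12\log(\sigma^2/D_1)$. To obtain a second bound, let
$\hat X_i=\E[X_i|M]$ and let $\delta_i$ be its mean squared error,
so that $\frac1n\sum_i\delta_i\leq D_1$. Given $M$, we displace
$B_i$ by $-\hat X_i\bd$, which does not change $H(B_i|M)$. The
average displaced state has covariance matrix
$\bV+\delta_i\bd\bd^\top$. Among states with a given covariance
matrix, the Gaussian one has the largest entropy~\cite{Holevo}. By
(\ref{holevo}) with $\delta_i$ in place of $\sigma^2$, this entropy
exceeds $H(\rho_0)$ by $\frac12\int_0^1\log(1+\delta_ij(s))ds$.
Thus,
\begin{align}
I(X^n;B^n|M)&\leq\sum_{i=1}^n\left[H(B_i|M)-H(\rho_0)\right]\\
&\leq\frac n2\int_0^1\log\big(1+D_1j(s)\big)ds \label{HB_concavity}\\
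&=nG\left(D_1^{-1}\right)-\frac n2\log\frac{\sigma^2}{D_1}
\label{HB_bound}
\end{align}
where (\ref{HB_concavity}) uses the concavity of the logarithm.
Using (\ref{block_lower}) for the second decoder together with
(\ref{HB_bound}), we get
\begin{align}
\log|\mathcal{M}|&\geq I(X^n;MB^n)-I(X^n;B^n|M)\\
&\geq\frac n2\log\frac{\sigma^2}{D_1}
+nG\left(D_2^{-1}-j_0\right)-nG\left(D_1^{-1}\right)
\end{align}
The larger of the two bounds is the rate in Theorem~\ref{thm:HB}.

\subsection{Achievability}

An encoder which observes $X^n$ can simulate the encoders of the CEO
problem by generating their noises itself. We keep the values $f_k$
fixed and let $\sigma_k^2\to0$, so that
\begin{align}
r_k=-\frac12\log\left(1-\sigma_k^2f_k\right)\to0
\end{align}

For Theorem~\ref{thm:WZ}, we take $L=1$ and
$f_1=D^{-1}-D_0^{-1}$. The rate given by Theorem~\ref{thm:CEO} then
tends to (\ref{WZ_formula}). Fixing a realization of the simulated
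noise whose distortion is no larger than the average makes the
encoder deterministic. For $D\geq D_0$, homodyne detection alone
suffices.

For Theorem~\ref{thm:HB}, we take $L=2$ with
\begin{align}
f_1=D_1^{-1}-\sigma^{-2},\qquad
f_2=\left[D_2^{-1}-j_0-D_1^{-1}\right]^+
\end{align}
The index $M_1$ of Lemma~\ref{lem:quantizers} is sent without
binning, at rate $I_1=r_1+\frac12\log(\sigma^2/D_1)$. It gives the
first decoder distortion $D_1$. The index $M_2$ is binned against
$(M_1,B^n)$ as in Section~\ref{sec:achievability}, at rate
$r_2+G(D_1^{-1}+f_2)-G(D_1^{-1})$. The second decoder then has
distortion at most $D_2$, and the total rate tends to $R(D_1,D_2)$.
The pair of average distortions is a convex combination of the pairs
obtained for finitely many realizations of the simulated noises.
Time sharing among these realizations gives a deterministic encoder,
which completes the proof.

\section{Conclusions}

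We find the rate-distortion function of a real Gaussian source with
arbitrary Gaussian quantum side information, the rate region of the
corresponding CEO problem, and the rate needed when the side
information may be absent. In each case, it is optimal to use
Gaussian quantization and binning, to decode by a collective
measurement, and to perform homodyne detection last. The converses
follow from two bounds on the Holevo information and from the
orthogonality relation (\ref{orthogonality}). Our results do not
cover vector sources, such as a complex source which displaces two
conjugate quadratures. There, the best observables for the
components need not commute, and we leave this case open.

\appendix

\section{Proof of Lemma~\ref{lem:sandwich}}
\label{app:sandwich}

We first assume that $C$ is finite-dimensional and that
$\omega_x\succeq\epsilon I$ for some $\epsilon>0$ and all $x$. Let
$Z$ be an independent standard Gaussian random variable. For $u>0$,
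let $X_u=X+\sqrt uZ$, let $p_u$ be its density, and define
\begin{align}
w_u(y)=\E\left[\varphi_u(y-X)\,\omega_X\right]
\end{align}
where $\varphi_u$ is the zero-mean Gaussian density of variance $u$.
The state of $C$ given $X_u=y$ is $w_u(y)/p_u(y)$. Hence,
\begin{align}
I(X_u;C)=H(\E\omega_X)+\frac12\log\left[2\pi e(\sigma^2+u)\right]
+\int\tr\left(w_u\log w_u\right)dy \label{I_u}
\end{align}
We have $\partial_uw_u=\frac12w_u''$ and
$\epsilon p_uI\preceq w_u\preceq p_uI$. The derivatives of $w_u$ are
bounded by $p_u$ times a polynomial in $y$, locally uniformly in
$u$. Thus, we can differentiate (\ref{I_u}) and integrate by parts
to get
\begin{align}
\frac{d}{du}I(X_u;C)=\frac{1}{2(\sigma^2+u)}
-\frac12\int\tr\left[w_u'(\log w_u)'\right]dy \label{de_bruijn}
\end{align}

We now work in an eigenbasis of $w_u(y)$, with eigenvalues
$\lambda_a$, and define
$\mu_{ab}(s)=\frac{1+s}{2}\lambda_b+\frac{1-s}{2}\lambda_a$. Then
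\begin{align}
\tr\left[w_u'(\log w_u)'\right]
&=\sum_{a,b}|(w_u')_{ab}|^2\,\frac{\log\lambda_a-\log\lambda_b}{\lambda_a-\lambda_b}\\
&=\frac12\int_{-1}^1\sum_{a,b}\frac{|(w_u')_{ab}|^2}{\mu_{ab}(s)}\,ds\\
&=\int_0^1\sum_{a,b}\frac{|(w_u')_{ab}|^2}{\mu_{ab}(s)}\,ds
\label{splitting}
\end{align}
where the quotient in the first line is $1/\lambda_a$ if
$\lambda_a=\lambda_b$, and (\ref{splitting}) uses
$\mu_{ab}(-s)=\mu_{ba}(s)$. Let $K_s(u)$ be the integral over $y$ of
the sum in (\ref{splitting}).

As $u\to\infty$, we have $I(X_u;C)\leq I(X_u;X)\to0$. As $u\to0$,
$w_u$ converges in $L^1$ to $y\mapsto p_0(y)\omega_y$, where $p_0$
is the density of $X$. Since the entropy is bounded and continuous
in finite dimensions, this gives $I(X_u;C)\to I(X;C)$. Integrating
(\ref{de_bruijn}) therefore yields
\begin{align}
I(X;C)=\frac12\int_0^\infty\!\!\int_0^1
\left[K_s(u)-\frac{1}{\sigma^2+u}\right]ds\,du \label{representation}
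\end{align}

Next, we bound $K_s(u)$. For a measurable matrix-valued function
$A(y)$, we have
\begin{align}
\|A(X_u)\|_s^2=\int\sum_{a,b}\mu_{ab}(s)|A_{ab}(y)|^2dy
\end{align}
When this is finite, we define
\begin{align}
\theta(A)=-\int\tr\left(w_u'A\right)dy
=\frac{1}{\sqrt u}\langle Z,A(X_u)\rangle_s
\end{align}
By the Cauchy-Schwarz inequality and its case of equality,
\begin{align}
K_s(u)=\sup_A\frac{|\theta(A)|^2}{\|A(X_u)\|_s^2} \label{K_dual}
\end{align}
and, by density, the supremum may be restricted to bounded $A$.

For a lower bound, we take $A(y)=yI-A_0$ with a fixed matrix $A_0$.
Then $\theta(A)=1$ and $\|A(X_u)\|_s^2=\|A_0-X\|_s^2+u$. Hence,
\begin{align}
K_s(u)\geq\frac{1}{\mmse_s(X|C)+u} \label{K_lower}
\end{align}

For an upper bound, we take a bounded $A$ and define
$\bar A(x)=\E A(x+\sqrt uZ)$. This function is admissible in
(\ref{def_J}), and $\bar A'(x)=\E[ZA(x+\sqrt uZ)]/\sqrt u$. Thus,
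$\theta(A)=\E\tr(\omega_X\bar A'(X))$, and
\begin{align}
\|\bar A(X)\|_s^2\geq\frac{|\theta(A)|^2}{J_s(X|C)} \label{stam_1}
\end{align}
Since $\|Z\|_s=1$ and $\langle Z,\bar A(X)\rangle_s=0$, we also have
\begin{align}
\|A(X_u)-\bar A(X)\|_s^2\geq u\,|\theta(A)|^2 \label{stam_2}
\end{align}
The difference $A(X_u)-\bar A(X)$ has mean zero given $X$, so it is
orthogonal to $\bar A(X)$. Adding (\ref{stam_1}) and (\ref{stam_2})
and using (\ref{K_dual}), we get
\begin{align}
K_s(u)\leq\frac{1}{J_s(X|C)^{-1}+u} \label{K_upper}
\end{align}
Because $\mmse_s(X|C)\leq\sigma^2$, (\ref{K_lower}) shows that the
integrand in (\ref{representation}) is nonnegative. We can therefore
integrate over $u$ first, and (\ref{K_lower}) and (\ref{K_upper})
give (\ref{sandwich}).

Finally, let $C$ be arbitrary. The result above applies to the
systems $C_N$ defined by (\ref{truncation}). For a bounded $A$, the
operators $P_NAP_N$ and their adjoints are uniformly bounded and
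converge strongly to $A$ and $A^\dagger$. Together with
$\cN_N(\omega_x)\to\omega_x$ and dominated convergence, this gives
\begin{align}
\limsup_{N\to\infty}\mmse_s(X|C_N)\leq\mmse_s(X|C)
\end{align}
Since $\mmse_s(X|C_N)\leq\sigma^2$, the left inequality in
(\ref{sandwich}) follows from Fatou's lemma and
(\ref{truncation_limit}).

For the right inequality, let $A(x)$ be admissible in (\ref{def_J})
for $C_N$, and let $\cN_N^*$ be the adjoint channel. Then
$\cN_N^*(A(x))$ is admissible for $C$ and gives the same expectation
in (\ref{def_J}). Its norm is no larger, by the Schwarz inequality
$\cN_N^*(A)^\dagger\cN_N^*(A)\preceq\cN_N^*(A^\dagger A)$ applied to
$A$ and to $A^\dagger$. Hence, $J_s(X|C_N)\leq J_s(X|C)$, and
(\ref{truncation_limit}) finishes the proof.

\section{Proof of Lemma~\ref{lem:score}}
\label{app:score}

We fix $X=x$, and denote the right side of (\ref{char_function}) by
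$\chi_x(\bz)$. The commutation relations give
\begin{align}
\bQ e^{i\bz^\top\bQ}-e^{i\bz^\top\bQ}\bQ&=-\bOm\bz\,e^{i\bz^\top\bQ}\\
\bQ e^{i\bz^\top\bQ}+e^{i\bz^\top\bQ}\bQ&=-2i\,\nabla_{\bz}e^{i\bz^\top\bQ}
\end{align}
Combining these with (\ref{char_function}), we get
\begin{align}
\frac{1+s}{2}\tr\left(\rho_x\bxi e^{i\bz^\top\bQ}\right)
+\frac{1-s}{2}\tr\left(\rho_xe^{i\bz^\top\bQ}\bxi\right)
=\left(i\bV\bz-\frac s2\bOm\bz\right)\chi_x(\bz)
=i\bV_s\bz\,\chi_x(\bz) \label{stein}
\end{align}
The right side of (\ref{log_derivative}) is trace class, because
$\xi_a\rho_x^{1/2}$ is Hilbert-Schmidt for each $a$. Since
$\Lambda_s^\dagger=\bd^\top\bV_s^{-1}\bxi$, (\ref{stein}) shows that
its characteristic function is
\begin{align}
i\,\bd^\top\bz\,\chi_x(\bz)=\partial_x\chi_x(\bz)
\end{align}
A trace class operator is determined by its characteristic function.
Thus, this operator does not depend on $s$, and we call it
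$\dot\rho_x$. It is obtained from $\dot\rho_0$ by the unitary
displacement which takes $\rho_0$ to $\rho_x$, so it is bounded and
continuous in trace norm. Comparing characteristic functions again
gives $\rho_y-\rho_x=\int_x^y\dot\rho_t\,dt$. This proves the first
statement.

Next, $\tr(\rho_x\xi_a\xi_b)=V_{ab}+\frac i2\Omega_{ab}$ implies
that, for complex vectors $\mathbf{h}$ and $\mathbf{k}$,
\begin{align}
\langle\mathbf{h}^\top\bxi,\mathbf{k}^\top\bxi\rangle_s
=\mathbf{h}^\dagger\bV_s\mathbf{k} \label{gram}
\end{align}
Hence, $\|\Lambda_s\|_s^2=j(s)$ and
$\langle\Lambda_s,\Lambda_0\rangle_s=j_0$. Since $\bV^{-1}\bd$ is
real and $\bOm$ is antisymmetric, we also have
$\|\Lambda_0\|_s^2=j_0$. These three identities give the second
statement.

By (\ref{gram}) and $\bV_s\succ\mathbf{0}$, we can have
$\Delta(s)=0$ only if $\bV_s^{-1}\bd=\bV^{-1}\bd$, i.e., only if
$s\,\bOm\bV^{-1}\bd=\mathbf{0}$. Since $\bOm$ is invertible and
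$\bd\neq\mathbf{0}$, this forces $s=0$.

\section{Proof of Lemma~\ref{lem:upper}}
\label{app:upper}

Let $\tilde W$ be a finite-valued function of $W$, which we regard
as a quantum register with a fixed basis. Let $A(x)$ be admissible
in (\ref{def_J}) for $C=B\tilde W$, and let $A_w(x)$ be its diagonal
blocks, which are operators on $B$. Deleting the off-diagonal blocks
keeps the expectation in (\ref{def_J}) and does not increase the
norm. By Lemma~\ref{lem:score}, the function
$\psi=\tr(\rho_xA_{\tilde W}(x))$ is allowed in (\ref{def_score}).
Thus,
\begin{align}
\E\tr\big(\rho_XA'_{\tilde W}(X)\big)
&=-\E\left[\zeta\tr\big(\rho_XA_{\tilde W}(X)\big)\right]
-\E\tr\big(\dot\rho_XA_{\tilde W}(X)\big)\\
&=-\langle\zeta+\Lambda_s,A_{\tilde W}(X)\rangle_s \label{joint_score}
\end{align}
where (\ref{joint_score}) uses (\ref{log_derivative}), and the inner
product is taken with the state $\rho_X$. Since
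$\tr(\rho_X\Lambda_s)=0$, the scalar $\zeta$ is orthogonal to
$\Lambda_s$. The Cauchy-Schwarz inequality then gives
\begin{align}
J_s(X|B\tilde W)\leq\E\zeta^2+j(s)
\end{align}
and Lemma~\ref{lem:sandwich} gives
$I(X;B\tilde W)\leq G(\E\zeta^2)$.

To pass from $\tilde W$ to $W$, we write
\begin{align}
I(X;BW)&=I(X;W)+H(B|W)-H(\rho_0)\\
&\leq I(X;W)+H(B|\tilde W)-H(\rho_0) \label{coarse}
\end{align}
where (\ref{coarse}) holds by the concavity of entropy. Consequently,
\begin{align}
I(X;\tilde W)+H(B|W)-H(\rho_0)\leq I(X;B\tilde W)\leq G\left(\E\zeta^2\right)
\end{align}
The supremum of $I(X;\tilde W)$ over finite-valued functions
$\tilde W$ of $W$ is $I(X;W)$, which proves the lemma.

\section{Proof of Lemma~\ref{lem:block_upper}}
\label{app:block_upper}

Let $W_i=(M_{\cS},(X_l)_{l\neq i})$. We have
\begin{align}
I(X^n;M_{\cS}B^n)=\sum_{i=1}^nI(X_i;M_{\cS}B^nX^{i-1})
\leq\sum_{i=1}^nI(X_i;B_iW_i) \label{block_chain}
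\end{align}
The equality uses the independence of the $X_i$. The inequality is
data processing, since the systems $B_l$, $l\neq i$, can be prepared
from $W_i$.

We next find a score of $X_i$ given $W_i$. The derivative with
respect to $x_i$ of the logarithm of the joint density of
$(X^n,Y_{\cS}^n)$ is
\begin{align}
-\frac{X_i}{\sigma^2}+\sum_{k\in\cS}\frac{N_{k,i}}{\sigma_k^2}
\end{align}
The vector $W_i$ is a function of the coordinates of
$(X^n,Y_{\cS}^n)$ other than $X_i$. We integrate by parts in $x_i$
and then condition on $(X^n,M_{\cS})$. Since the pairs
$(N_k^n,M_k)$ are independent given $X^n$, this shows that
\begin{align}
\zeta_i=-\frac{X_i}{\sigma^2}+\sum_{k\in\cS}\frac{\hat N_{k,i}}{\sigma_k^2},
\qquad\hat N_{k,i}=\E[N_{k,i}|X^n,M_k]
\end{align}
satisfies (\ref{def_score}). Given $X^n$, the variables
$\hat N_{k,i}$, $k\in\cS$, are independent and have mean zero.
Therefore,
\begin{align}
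\E\zeta_i^2=\frac{1}{\sigma^2}+\sum_{k\in\cS}\frac{\E\hat N_{k,i}^2}{\sigma_k^4}
\label{score_variance}
\end{align}

We have $I(N_k^n;X^nM_k)=H(M_k|X^n)=nr_k$. The Gaussian
rate-distortion bound thus gives
$\frac1n\sum_i\E(N_{k,i}-\hat N_{k,i})^2\geq\sigma_k^2e^{-2r_k}$,
or equivalently,
\begin{align}
\frac1n\sum_{i=1}^n\E\hat N_{k,i}^2\leq\sigma_k^2\left(1-e^{-2r_k}\right)
\end{align}
Together with (\ref{score_variance}), this yields
$\frac1n\sum_i\E\zeta_i^2\leq a_{\cS}(\br)$. The lemma follows by
applying Lemma~\ref{lem:upper} to each term in (\ref{block_chain}),
since $G$ is concave and increasing.

\section{Proof of Lemma~\ref{lem:reduction}}
\label{app:reduction}

Let $a^*=D^{-1}-j_0$, which is at least $\sigma^{-2}$. The set of
$\br\in[0,\infty)^L$ satisfying (\ref{CEO_rates}) is closed and
nonempty, so we can choose a point in it which minimizes
$\sum_kr_k$. For this point, we define the slack
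\begin{align}
\beta(\cS)=\sum_{k\in\cS}(R_k-r_k)+G\big(a_{\cS^c}(\br)\big)-G(a^*)\geq0
\end{align}
The function $\beta$ is submodular, because $G$ is concave. Since it
is also nonnegative, its zeros are closed under intersection. We
need to show that $\beta(\emptyset)=0$, which is
(\ref{CEO_distortion}).

Assume that $\beta(\emptyset)>0$. We claim that there is an index
$k$ with $r_k>0$ which belongs to every zero of $\beta$. If $\beta$
has no zeros, this follows from $a_{\cL}(\br)>a^*\geq\sigma^{-2}$.
Otherwise, let $\cS_0$ be the intersection of all zeros, so that
$\beta(\cS_0)=0$. If $r_k=0$ for all $k\in\cS_0$, then
\begin{align}
\beta(\cS_0)=\sum_{k\in\cS_0}R_k+\beta(\emptyset)>0
\end{align}
which is impossible. This proves the claim.

We now decrease this $r_k$ slightly. If $k\in\cS$, then $\beta(\cS)$
increases. If $k\notin\cS$, then $\beta(\cS)$ is positive and
remains so. The new point satisfies (\ref{CEO_rates}) and has a
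smaller sum, which contradicts our choice.

\section{Proof of Lemma~\ref{lem:quantizers}}
\label{app:quantizers}

For each $k$, we draw $\lceil e^{nI_k}\rceil$ codewords
independently and uniformly from the sphere of radius $\sqrt n$ in
$\mathbb{R}^n$. Let $M_k$ be the index of the codeword $U_k^n$ which
has the largest inner product with $Y_k^n$. By symmetry, we can
write
\begin{align}
\frac{U_k^n}{\sqrt n}=c_k\frac{Y_k^n}{\|Y_k^n\|}+\sqrt{1-c_k^2}\;\mathbf{v}_k
\end{align}
where, given $(X^n,T^n,Y_{\cL}^n)$, the vectors $\mathbf{v}_k$ are
independent, and $\mathbf{v}_k$ is uniform on the unit sphere
orthogonal to $Y_k^n$. A spherical cap with cosine $c\in(0,1)$ has
normalized area $(1-c^2)^{n/2+o(n)}$. Hence, $c_k$ converges in
probability to
\begin{align}
\eta_k=\sqrt{1-e^{-2I_k}}
=\sqrt{\frac{f_k(\sigma^2+\sigma_k^2)}{1+\sigma^2f_k}}
\end{align}

It follows that the Gram matrix of $(X^n,T^n,U_1^n,\ldots,U_L^n)$,
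divided by $n$, converges in probability to the covariance matrix of
the Gaussian vector $(X,T,U_1,\ldots,U_L)$, where
\begin{align}
U_k=\frac{\eta_kY_k}{\sqrt{\sigma^2+\sigma_k^2}}+\sqrt{1-\eta_k^2}\;Z_k
\end{align}
and the $Z_k$ are independent standard Gaussian random variables.
The entries of the normalized Gram matrix have bounded second
moments, so the convergence also holds in $L^1$. Thus, there are
deterministic codebooks for which its expectation has the same
limit.

If $f_k>0$, then $U_k$ is a multiple of $X$ plus an independent
noise, and it is equivalent to an observation of $X$ with noise
variance $1/f_k$. If $f_k=0$, it is independent of $X$. Hence, the
linear estimates of $X$ from $U_{\cS}$ and from $(U_{\cS},T)$ have
errors $1/a_{\cS}(\br)$ and $1/(a_{\cS}(\br)+j_0)$, respectively.
Applying them letter by letter proves the second statement of the
lemma.

For $\cS=\{k\}$, that statement and the Gaussian rate-distortion
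bound give
$\frac1nI(X^n;M_k)\geq\frac12\log(1+\sigma^2f_k)-o(1)$. Therefore,
\begin{align}
\frac1nH(M_k|X^n)\leq I_k-\frac12\log\left(1+\sigma^2f_k\right)+o(1)=r_k+o(1)
\end{align}
which is the third statement.

\end{document}
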